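\documentclass[prd,aps,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{mathrsfs}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The complete spectrum of precession resonances around a Kerr black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tides of a supermassive black hole can resonate with the periastron precession of a compact binary that orbits it. For a Kerr black hole, these resonances have been derived to first order in each of the eccentricity and inclination of the outer orbit. We determine the quadrupolar spectrum for an arbitrary bound geodesic. One complex amplitude describes both the electric and the magnetic resonances, and a parity rule assigns each line to one sector. We give an exact expression for this amplitude and a generating function for the leading term of every line. We prove that, on almost every orbit around a spinning hole, all the allowed lines are present. The resonance strengths are Fourier coefficients in proper time, and can differ by tens of percent from the asymptotic-time coefficients used so far. Finally, we show that the tidal field has exactly one continuous degeneracy, which mixes the mass and the spin. In particular, every equatorial Kerr orbit produces the same tides as an orbit around a Schwarzschild black hole of a different mass.
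\end{abstract}

\maketitle

\section{Introduction}

A binary extreme mass-ratio inspiral (b-EMRI) is a pair of stellar-mass compact objects bound to a supermassive black hole (SMBH)~\cite{Chen}. The inner binary can radiate in the LISA band for years while it feels the strong-field tides of the SMBH. As it shrinks, its periastron precession speeds up and sweeps through the frequencies of the tidal field. Each crossing is a \emph{precession resonance}, and changes the inner eccentricity.

Kuntz~\cite{Kuntz} identified these resonances for a Newtonian perturber. Cocco \emph{et al.} treated a Schwarzschild SMBH, first with electric tides~\cite{CoccoE} and then with magnetic ones~\cite{CoccoB}. Panella \emph{et al.}~\cite{Panella} recently considered a Kerr SMBH. They expanded the tidal Hamiltonian in the outer eccentricity $\hat e$ and the polar turning point $z_1$, kept the orders $\hat e$, $z_1$ and $\hat e z_1$, and found 22 resonances. Higher orders were left open, including $\hat e^2$ and $z_1^2$, which can be as large as $\hat e z_1$.

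In this work we remove the restriction to small $\hat e$ and $z_1$. Our main result is that, for any bound geodesic, the resonances are
\begin{equation}
\label{main}
q\dot\gamma=k\omega_r+l\omega_z+m\omega_\Psi\,,\qquad k,l\in\mathbb Z\,,\quad |m|\le2\,,\qquad
q=\begin{cases}2 & \text{if } l+m \text{ is even (electric)},\\ 1&\text{if } l+m \text{ is odd (magnetic)}.\end{cases}
\end{equation}
Here $\dot\gamma$ is the inner precession frequency, while $\omega_r$, $\omega_z$ and $\omega_\Psi$ are the frequencies of the radial motion, the polar motion and Marck's angle~\cite{Marck}, all in proper time. The list cannot be shortened: for nonzero spin, every line in it has a nonzero amplitude on almost every orbit. The exact amplitudes are given in Eq.~\eqref{amplitude}, and their leading terms in Eq.~\eqref{leading}. These also correct the strengths of the radial and radial-polar lines already known.

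Our second result concerns the spin. We find all Kerr orbits that share a given tidal field as a function of proper time. They form a one-parameter family, along which the mass and the spin of the SMBH both change. For equatorial motion the family contains a Schwarzschild orbit.

Both results come from writing the Kerr tidal field as the Newtonian field of a point mass at a complex position. Complex shifts of this kind go back to Appell and to Newman and Janis~\cite{Appell}. The associated potential is that of Vinti~\cite{Vinti}, and is a well-known \emph{analogue} of Kerr when the shift equals the spin parameter~\cite{Analogue}. Here the shift is the square root of the Carter constant, and the correspondence is exact. To our knowledge, this correspondence and the degeneracy it implies have not been noted before.

Section~\ref{sec:setup} lists the assumptions, and Sec.~\ref{sec:H} gives the Hamiltonian. Section~\ref{sec:Fourier} derives the spectrum, Sec.~\ref{sec:spin} studies its dependence on the spin, and Sec.~\ref{sec:concl} concludes. We set $G=c=1$. Dots denote derivatives with respect to the proper time $\tau$ of the outer orbit.

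\section{Setup and assumptions}
\label{sec:setup}

We use the model of Ref.~\cite{Panella}. The inner binary has masses $m_1,m_2$, total mass $M$, reduced mass $\mu$ and mass asymmetry $\delta=(m_1-m_2)/M$. Its center of mass follows a stable bound geodesic around a Kerr black hole of mass $M_*\gg M$ and spin parameter $a_*=\chi M_*$, with $|\chi|<1$. The turning points of this geodesic are $r=r_0(1\pm\hat e)$ and $z\equiv\cos\theta=\pm z_1$. We take the axial angular momentum to be non-negative, so that $\chi<0$ describes retrograde orbits.

The tidal interaction is truncated at quadrupolar order and averaged over the inner orbit, but not over the outer one. The inner period must therefore be short compared with the periastron passage of the outer orbit and with the period of any line considered. The inner precession is dominated by its first post-Newtonian term. Radiation reaction acts on the inner binary only~\cite{Peters}.

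The word ``exact'' below means exact in $\hat e$, $z_1$ and $\chi$ within this model. All results are analytic, and the few numbers quoted are evaluations of closed formulas.

\section{Hamiltonian and equations of motion}
\label{sec:H}

\subsection{Inner Hamiltonian}

The inner orbit has semi-major axis $a$, eccentricity $e$, inclination $I$, argument of periapsis $\gamma$ and longitude of the node $\vartheta$, measured in Marck's parallel-transported frame. The momentum conjugate to $\gamma$ is $J_\gamma=\mu\sqrt{Ma(1-e^2)}$. Let $\bm u$ point to the periapsis, let $\bm n$ be the orbital normal, and let $\bm v=\bm n\times\bm u$. The averaged Hamiltonian that generates the evolution in $\tau$ is~\cite{CoccoB,Panella}
\begin{equation}
\label{H}
H=-\frac{M\mu}{2a}-\frac{3\mu M^2}{a^2\sqrt{1-e^2}}
+\frac{\mu a^2}{4}\Big[(1+4e^2)\,\sE(\bm u,\bm u)+(1-e^2)\,\sE(\bm v,\bm v)\Big]
-\delta\,e\,a\,J_\gamma\,\sB(\bm u,\bm n)\,,
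\end{equation}
where $\sE_{ij}$ and $\sB_{ij}$ are the electric and magnetic tidal moments. The second term gives $\dot\gamma=3M^{3/2}a^{-5/2}/(1-e^2)$.

We isolate the dependence on $\gamma$ with the null vector
\begin{equation}
\bm\epsilon=e^{-i\gamma}(\bm u-i\bm v)=(\cos\vartheta,\sin\vartheta,0)-i(-\cos I\sin\vartheta,\cos I\cos\vartheta,\sin I)\,,\qquad \partial_I\bm\epsilon=-i\bm n\,.
\end{equation}
Since $\sE$ is traceless, the tidal part of Eq.~\eqref{H} equals $-\frac18\mu a^2(2+3e^2)\sE(\bm n,\bm n)+H_{\rm res}$, with
\begin{equation}
\label{Hres0}
H_{\rm res}=\tfrac58\,\mu a^2e^2\Re\big[e^{2i\gamma}\sE(\bm\epsilon,\bm\epsilon)\big]-\delta\,e\,a\,J_\gamma\Re\big[e^{i\gamma}\sB(\bm\epsilon,\bm n)\big]\,.
\end{equation}

\subsection{Outer motion}

Let $E$, $L$ and $K$ be the specific energy, axial angular momentum and Carter constant. We define
\begin{equation}
\begin{gathered}
y=a_*z\,,\qquad S=r^2+K\,,\qquad T=K-y^2\,,\qquad \Sigma=r^2+y^2=S-T\,,\\
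\beta=1-E^2\,,\qquad \sqrt K\Lambda=EK+a_*(L-a_*E)\,,\qquad C=2E\sqrt K\Lambda-K+a_*^2\,,
\end{gathered}
\end{equation}
and $y_1=a_*z_1$. Note that $E(r^2+a_*^2)-a_*L=ES-\sqrt K\Lambda$ and $a_*[L-a_*E(1-z^2)]=\sqrt K\Lambda-ET$. In Mino time, $d\tau=\Sigma\,d\lambda$, the geodesic equations and the equation for Marck's angle~\cite{Marck,vdM} then become
\begin{subequations}
\label{geo}
\begin{align}
(dr/d\lambda)^2=R&\equiv(ES-\sqrt K\Lambda)^2-\Delta S=-\beta S^2+(2M_*r-C)S+K\Lambda^2\,,\\
(dy/d\lambda)^2=Y&\equiv T(a_*^2-y^2)-(\sqrt K\Lambda-ET)^2=\beta T^2+CT-K\Lambda^2\,,\label{geoY}\\
d\Psi/d\lambda&=K\Lambda\,(T^{-1}-S^{-1})\,,
\end{align}
\end{subequations}
where $\Delta=r^2-2M_*r+a_*^2$.

Because $R\geq0$ on the horizon, a stable bound orbit requires three positive roots of $R$, counted with multiplicity. If $\sqrt K\Lambda=0$, then $R=S(E^2S-\Delta)$ has at most two. Hence $K>0$, and $\Lambda>0$ by continuity from $a_*=0$. It follows that $Y<0$ at $T=0$, so $T>0$ along the orbit. We also have $|y|<M_*<r$.

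\subsection{Tidal Hamiltonian}

Introduce
\begin{equation}
\zeta=r-iy\,,\qquad \varrho=\sqrt{ST/K}\,,\qquad
\bm X=\big(\varrho\cos\Psi,\ \varrho\sin\Psi,\ ry/\sqrt K\big)\,,\qquad \bm N=\bm X-i\sqrt K\,\bm e_3\,.
\end{equation}
These satisfy $\bm N\cdot\bm N=\zeta^2$. Appendix~\ref{app:tidal} shows that the tidal moments of Refs.~\cite{Marck,Camilloni} combine into
\begin{equation}
\label{C}
\sC_{ij}\equiv\sE_{ij}-i\sB_{ij}=M_*\,\frac{\zeta^2\delta_{ij}-3N_iN_j}{\zeta^5}
=-\frac{\partial^2}{\partial X^i\partial X^j}\frac{M_*}{\sqrt{\bm N\cdot\bm N}}\,,
\end{equation}
where the derivatives are taken at fixed $K$.

The motion of $\bm X$ is also Newtonian:
\begin{equation}
\label{Newton}
\ddot{\bm X}=-\nabla\Phi\,,\qquad \Phi=-\Re\frac{M_*}{\sqrt{\bm N\cdot\bm N}}=-\frac{M_*r}{\Sigma}\,.
\end{equation}
To see this, observe that $(r,y,\Psi)$ are oblate spheroidal coordinates for $\bm X$, with $d\bm X^2=\Sigma(dr^2/S+dy^2/T)+\varrho^2d\Psi^2$. The Hamilton--Jacobi equation for Eq.~\eqref{Newton}, with energy $-\beta/2$ and $p_\Psi=\Lambda$, is
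\begin{equation}
\Big[Sp_r^2-\frac{K\Lambda^2}{S}-2M_*r+\beta S\Big]+\Big[Tp_y^2+\frac{K\Lambda^2}{T}-\beta T\Big]=0\,.
\end{equation}
Set the brackets equal to $-C$ and $C$. With $\Sigma\dot r=Sp_r$, $\Sigma\dot y=Tp_y$ and $\varrho^2\dot\Psi=\Lambda$, this gives precisely Eqs.~\eqref{geo}.

Now let $W=iN_3=(K+iry)/\sqrt K$. Then
\begin{equation}
\bm N\cdot\bm\epsilon=\tfrac12\varrho\,\big[(1+\cos I)e^{-i(\Psi-\vartheta)}+(1-\cos I)e^{i(\Psi-\vartheta)}\big]-W\sin I\,.
\end{equation}
Squaring this expression, and using $\bm\epsilon\cdot\bm\epsilon=0$ and $\partial_I\bm\epsilon=-i\bm n$, we find
\begin{equation}
\label{Cee}
\sC(\bm\epsilon,\bm\epsilon)=-3\sum_{m=-2}^{2}d_m(I)\,F_m\,e^{-im(\Psi-\vartheta)}\,,\qquad
\sC(\bm\epsilon,\bm n)=\frac i2\,\partial_I\,\sC(\bm\epsilon,\bm\epsilon)\,,
\end{equation}
where
\begin{equation}
\label{Fd}
\begin{aligned}
F_0&=M_*(\varrho^2+2W^2)/\zeta^5\,, & F_{\pm1}&=M_*\varrho W/\zeta^5\,, & F_{\pm2}&=M_*\varrho^2/\zeta^5\,,\\
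d_0&=\tfrac12\sin^2I\,, & d_{\pm1}&=-\sin I\,(1\pm\cos I)\,, & d_{\pm2}&=\tfrac14(1\pm\cos I)^2\,.
\end{aligned}
\end{equation}

\section{Fourier analysis of precession resonances}
\label{sec:Fourier}

\subsection{Fourier expansion of the tidal Hamiltonian}

The solutions $r(q_r)$ and $y(q_z)$ of Eqs.~\eqref{geo} are elliptic functions of phases that advance in Mino time at the rates $\Upsilon_r$ and $\Upsilon_z$~\cite{Fujita,vdM}. We put $q_r=0$ at periastron and $q_z=0$ at $z=z_1$. Both functions are then even, and $y(q_z+\pi)=-y(q_z)$. Up to additive constants,
\begin{equation}
\tau=\Upsilon_\tau\lambda+\tau_r(q_r)+\tau_z(q_z)\,,\qquad \Psi=\Upsilon_\Psi\lambda+\Psi_r(q_r)+\Psi_z(q_z)\,.
\end{equation}
The four oscillating functions are odd and periodic, and $\tau_z$ and $\Psi_z$ have period $\pi$. They are given in closed form in Ref.~\cite{vdM}. The proper-time frequencies are $\omega_A=\Upsilon_A/\Upsilon_\tau$.

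We adapt the method of Drasco and Hughes~\cite{Drasco} to proper time, which is the time in which $\gamma$ advances uniformly. The angles
\begin{equation}
Q_r=q_r+\omega_r(\tau_r+\tau_z)\,,\quad Q_z=q_z+\omega_z(\tau_r+\tau_z)\,,\quad Q_\Psi=\Psi-\Psi_r-\Psi_z+\omega_\Psi(\tau_r+\tau_z)
\end{equation}
obey $\dot Q_A=\omega_A$. The map $(q_r,q_z)\mapsto(Q_r,Q_z)$ is homotopic to the identity and has Jacobian $\Sigma/\Upsilon_\tau>0$. It is therefore an analytic diffeomorphism of the torus, and we may expand
\begin{equation}
\label{expansion}
F_me^{-im\Psi}=\sum_{k,l}A_{klm}\,e^{-iQ_{klm}}\,,\qquad Q_{klm}=kQ_r+lQ_z+mQ_\Psi\,.
\end{equation}
Let $\omega_{klm}=k\omega_r+l\omega_z+m\omega_\Psi$. Changing variables back to $(q_r,q_z)$ gives the exact amplitudes
\begin{equation}
\label{amplitude}
\begin{gathered}
A_{klm}=\frac1{\Upsilon_\tau}\oint\frac{dq_r}{2\pi}\oint\frac{dq_z}{2\pi}\;\Sigma F_m\,e^{i\Theta_r+i\Theta_z}\,,\\
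\Theta_r=kq_r+\omega_{klm}\tau_r-m\Psi_r\,,\qquad \Theta_z=lq_z+\omega_{klm}\tau_z-m\Psi_z\,.
\end{gathered}
\end{equation}
Reversing both phases shows that $A_{-k,-l,-m}=A_{klm}$. Since $F_m$ is analytic on the torus, $|A_{klm}|$ decays exponentially in $|k|+|l|$.

The double integral reduces to single integrals through
\begin{equation}
\frac{\Sigma}{\zeta^5}=\frac{r+iy}{(r-iy)^4}=\frac1{r^3}\sum_{j\ge0}c_j\Big(\frac{iy}{r}\Big)^j\,,\qquad c_j=\tfrac16(j+1)(j+2)(2j+3)\,,
\end{equation}
because each numerator in Eq.~\eqref{Fd} is a finite sum of products of a function of $r$ and a function of $y$. For example,
\begin{equation}
A_{kl2}=\frac{M_*}{K\Upsilon_\tau}\sum_{j\ge0}i^jc_j\oint\frac{dq_r}{2\pi}\,\frac{S\,e^{i\Theta_r}}{r^{j+3}}\oint\frac{dq_z}{2\pi}\,T\,y^je^{i\Theta_z}\,.
\end{equation}
The $j$th term is bounded by a constant times $c_j\,[\,|y_1|/(r_0(1-\hat e))\,]^j$. The series thus converges geometrically on every bound orbit, uniformly in $k$ and $l$.

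It remains to separate the two sectors. The shift $(Q_z,Q_\Psi)\to(Q_z+\pi,Q_\Psi+\pi)$ leaves $r$ fixed and sends $y\to-y$ and $\Psi\to\Psi+\pi$. Hence $\bm N\to-\bar{\bm N}$ and $\zeta\to\bar\zeta$, so that $\sC\to\bar\sC$. In other words, $\sE$ is even and $\sB$ is odd. The same shift multiplies $e^{-iQ_{klm}}$ by $(-1)^{l+m}$. Therefore $\sE$ consists of the harmonics of $\sC$ with $l+m$ even, and $-i\sB$ consists of those with $l+m$ odd. Equations~\eqref{Hres0}, \eqref{Cee} and \eqref{expansion} now give
\begin{equation}
\label{Hres}
H_{\rm res}=\Re\sum_{k,l,m}H_{klm}\,e^{i(q\gamma+m\vartheta-Q_{klm})}\,,\qquad
H_{klm}=\begin{cases}
-\frac{15}{8}\,\mu a^2e^2\,d_m(I)\,A_{klm}\,, & l+m\text{ even},\ q=2\,,\\[1mm]
-\frac32\,\delta\,e\,a\,J_\gamma\,d_m'(I)\,A_{klm}\,, & l+m\text{ odd},\ q=1\,.
\end{cases}
\end{equation}
The node $\vartheta$ moves only at tidal order. The phases in Eq.~\eqref{Hres} are thus stationary when Eq.~\eqref{main} holds, and there are no other quadrupolar resonances at first order in the tide.

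\subsection{Quasi-circular and quasi-equatorial regime}

We next obtain the leading term of every $A_{klm}$. Let $\omega_0=\sqrt{M_*/r_0^3}$ and $\sigma=r_0/M_*$. For the circular equatorial orbit of radius $r_0$, the Carter constant~\cite{Panella} gives
\begin{equation}
\label{kappa}
\kappa\equiv\frac K{r_0^2}=\frac{(\sqrt\sigma-\chi)^2}{\sigma^2-3\sigma+2\chi\sqrt\sigma}\,.
\end{equation}
The frequencies are $(\omega_r,\omega_z,\omega_\Psi)=\omega_0(\nu_r,\nu_z,1)$, with $\nu_r=\sqrt{1-3\kappa}$ and $\nu_z=\sqrt{1+3\kappa}$. For each spin, $\kappa$ runs from $0$ at infinity to $1/3$ at the innermost stable circular orbit.

Define two rational functions of auxiliary variables $\xi$ and $\eta$,
\begin{equation}
\label{xh}
\frac1{x(\xi)}=1-\frac{\xi}{(1-b_r\xi)^2}\,,\qquad h(\eta)=\frac{\eta}{1-b_z\eta^2}\,,\qquad b_r=\frac{\kappa}{2\nu_r^2}\,,\qquad b_z=\frac{1-\kappa}{4\nu_z^2}\,.
\end{equation}
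With $P=(x^2+\kappa)(h^2+\kappa)$, let
\begin{equation}
(f_0,\ f_{\pm1},\ f_{\pm2})=\frac{x+h}{\kappa\,(x-h)^4}\,\Big(P+2(\kappa+xh)^2,\ \ (\kappa+xh)\sqrt P,\ \ P\Big)\,.
\end{equation}
Finally, with $\nu=k\nu_r+l\nu_z+m$, let
\begin{equation}
\label{G}
\mathcal G(\xi,\eta)=f_m\exp\bigg\{-\frac{\sgn k}{\nu_r}\int_0^\xi(x^2-1)\Big(\nu-\frac{m\kappa}{x^2+\kappa}\Big)\frac{d\xi}{\xi}
+\frac{\sgn l}{\nu_z}\int_0^\eta h^2\Big(\nu-\frac{m(1+\kappa)}{h^2+\kappa}\Big)\frac{d\eta}{\eta}\bigg\}\,.
\end{equation}
Appendix~\ref{app:exp} proves that
\begin{equation}
\label{leading}
A_{klm}=\omega_0^2\Big(-\frac{\hat e}{2}\Big)^{|k|}\Big(\frac{i\chi z_1}{2\sigma}\Big)^{|l|}\Big[g_{klm}(\kappa)+O(\hat e^2,z_1^2)\Big]\,,
\end{equation}
where $g_{klm}$ is the Taylor coefficient of $\xi^{|k|}\eta^{|l|}$ in $\mathcal G$. Extracting it is a finite algebraic operation, and the result depends on the spin only through $\kappa$.

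\begin{table}[t]
\caption{Leading coefficients $g_{klm}$ of the circular, radial and polar lines up to second order. E and B mark electric and magnetic lines, and $(0,0,0)$ is the secular term. The last six rows lie beyond the order treated in Ref.~\cite{Panella}.}
\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccl}
\hline
$(k,l,m)$ & sector & $g_{klm}$\\
\hline
$(0,0,0)$ & E & $1+3\kappa$\\
$(0,0,1)$ & B & $\sqrt{\kappa(1+\kappa)}$\\
$(0,0,2)$ & E & $1+\kappa$\\
$(\pm1,0,0)$ & E & $-3(1+5\kappa)$\\
$(\pm1,0,1)$ & B & $-\sqrt{\kappa/(1+\kappa)}\,(4+5\kappa\pm2/\nu_r)$\\
$(\pm1,0,2)$ & E & $-(3+5\kappa\pm4/\nu_r)$\\
$(0,\pm1,0)$ & B & $3(3+5\kappa)$\\
$(0,\pm1,1)$ & E & $\sqrt{(1+\kappa)/\kappa}\,(1+5\kappa)$\\
$(0,\pm1,2)$ & B & $5(1+\kappa)$\\
\hline
$(\pm2,0,0)$ & E & $3(3+10\kappa-65\kappa^2)/\nu_r^2$\\
$(\pm2,0,1)$ & B & $\sqrt\kappa\,\big[32-23\kappa-185\kappa^2-130\kappa^3\pm(1+\kappa)(21-65\kappa)/\nu_r\big]\big/\big[2(1+\kappa)^{3/2}\nu_r^2\big]$\\
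$(\pm2,0,2)$ & E & $\big[17-\kappa-75\kappa^2-65\kappa^3\pm(17-32\kappa-65\kappa^2)/\nu_r\big]\big/\big[(1+\kappa)\nu_r^2\big]$\\
$(0,\pm2,0)$ & E & $3/\kappa+36+45\kappa$\\
$(0,\pm2,1)$ & B & $\sqrt{\kappa(1+\kappa)}\,\big[15+(11\mp1/\nu_z)/(2\kappa)\big]$\\
$(0,\pm2,2)$ & E & $(1+\kappa)\big[15+(1\mp1/\nu_z)/\kappa\big]$\\
\hline
\end{tabular}
\end{table}

The lowest coefficients are listed in Table~\ref{tab}. As a check, for $\kappa\to0$ the amplitudes $A_{k02}/\omega_0^2$ with $k=1,-1,2,-2$ become $7\hat e/2$, $-\hat e/2$, $17\hat e^2/2$ and $0$, while $A_{200}/\omega_0^2\to9\hat e^2/4$. These are the classical Hansen coefficients~\cite{Kaula}.

The second-order lines need not be small. For $\chi=0$, $\sigma=7.5$ and $\hat e=0.1$, the leading terms are $A_{202}\simeq0.15\,\omega_0^2$ and $A_{-1,0,2}\simeq-0.14\,\omega_0^2$.

\subsection{Classification of resonances}

Restricting Eq.~\eqref{main} to $|k|,|l|\le1$, and identifying $(k,l,m)$ with $(-k,-l,-m)$, leaves 10 electric and 12 magnetic lines of nonzero frequency. These are the 22 entries of Table~I of Ref.~\cite{Panella}, where the electric labels are divided by two. We now prove that all the remaining lines occur as well. The proof has three steps.

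\emph{(i) Lines with $k=0$.} Let $\alpha=(1+\kappa)/\nu_z$ and $b_\pm=(1\pm\alpha)^2/(4\kappa)\geq0$. Since $1-\alpha^2=4\kappa b_z$,
\begin{equation}
h^2+\kappa=\kappa\,\frac{(1+b_+\eta^2)(1+b_-\eta^2)}{(1-b_z\eta^2)^2}\,,\qquad
\alpha\int_0^\eta\frac{h^2}{h^2+\kappa}\frac{d\eta}\eta=\frac12\ln\frac{1+b_+\eta^2}{1+b_-\eta^2}\,.
\end{equation}
For $l\neq0$, Eq.~\eqref{G} therefore gives
\begin{equation}
\label{Gpolar}
\mathcal G(0,\eta)=\frac{1+h}{(1-h)^4}\;p_m(h)\,\bigg(\frac{1+b_\mp\eta^2}{1-b_z\eta^2}\bigg)^{|m|}
\exp\bigg[\frac{\nu\sgn l}{2\nu_z}\,\frac{\eta^2}{1-b_z\eta^2}\bigg]\,.
\end{equation}
Here $b_-$ applies if $lm>0$ and $b_+$ otherwise, and
\begin{equation}
p_0=1+3\kappa+4h+(1+3/\kappa)h^2\,,\qquad p_{\pm1}=\sqrt{(1+\kappa)/\kappa}\,(\kappa+h)\,,\qquad p_{\pm2}=1+\kappa\,.
\end{equation}
If $|l|\ge2$, then $\nu\sgn l\ge2\nu_z-2>0$. If $|l|=1$, the exponential does not contribute to the coefficient of $\eta$. Every factor that contributes thus has non-negative Taylor coefficients in $\eta$ and a positive constant term, and all coefficients of the first factor are positive. Together with the first three rows of Table~\ref{tab}, this shows that
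\begin{equation}
\label{positive}
g_{0lm}(\kappa)>0\qquad\text{for all } l,m \text{ and } 0<\kappa\le1/3\,.
\end{equation}

\emph{(ii) Lines with $k\neq0$.} Let $\kappa\to1/3$, so that $\nu_r\to0$ and $b_r^{-1}=O(\nu_r^2)$. Put $\xi=\tilde\xi/b_r$. At each order in $\tilde\xi$ we have $x-1=b_r^{-1}\tilde\xi/(1-\tilde\xi)^2+O(\nu_r^4)$. The radial exponent in Eq.~\eqref{G} is then
\begin{equation}
-\frac{2\sgn k}{\nu_rb_r}\Big(k\nu_r+l\nu_z+\frac m{1+\kappa}\Big)\frac{\tilde\xi}{1-\tilde\xi}\,\big[1+O(\nu_r^2)\big]+O(m\,\nu_r^3)\,.
\end{equation}
For $(l,m)\ne(0,0)$ this is of order $\nu_r$. Its square, and the variation of $f_m$ with $x$, are of order $\nu_r^2$. Hence
\begin{equation}
g_{klm}=-\frac{2\sgn k}{\nu_r}\,b_r^{|k|-1}\Big[\big(\sqrt2\,l+\tfrac34m\big)\,g_{0lm}(\tfrac13)+O(\nu_r)\Big]\,.
\end{equation}
The leading term is nonzero, by Eq.~\eqref{positive} and the irrationality of $\sqrt2$. For $l=m=0$, the exponent and the variation of $f_0$ are both of order $\nu_r^2$. Using $f_0\to2$ and $\partial_xf_0\to-4$ at $(x,h)=(1,0)$, we obtain $g_{k00}=-8|k|\,b_r^{|k|-1}[1+O(\nu_r^2)]$.

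Thus no $g_{klm}$ vanishes identically. Being algebraic in $\kappa$, each has finitely many zeros. For $\chi\ne0$ and away from these zeros, the line $(k,l,m)$ first appears at order $\hat e^{|k|}z_1^{|l|}$.

\emph{(iii) Finite eccentricity and inclination.} Fix $0<|\chi|<1$. The stable bound orbits with $0<\hat e<1$ and $0<z_1<1$ form a connected open set, namely the region outside the separatrix~\cite{Schmidt,Stein}. On this set the turning points are simple roots, and $\zeta$, $S$ and $T$ do not vanish. Equation~\eqref{amplitude} is therefore a real-analytic function of $(E,L,K)$. By steps (i) and (ii) it is not identically zero, so its zero set has measure zero. There are countably many lines. We conclude that \emph{on almost every orbit, $A_{klm}\neq0$ for all $k,l\in\mathbb Z$ and all $|m|\le2$.}

The angular factors $d_m$ and $d_m'$ vanish only at isolated inclinations. All lines of Eq.~\eqref{main} thus enter the Hamiltonian of a generic eccentric binary with $m_1\ne m_2$.

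The functions $\nu_r$, $\nu_z$ and $1$ are linearly independent. By the same analyticity argument, the three frequencies are rationally independent on almost every orbit. The resonant frequencies of each sector are then distinct and \emph{dense}. Because the amplitudes decay exponentially, only finitely many exceed any given threshold.

\subsection{Strength of a resonance}

Consider a line weak enough that the phase $\varphi=q\gamma+m\vartheta-Q_{klm}$ can be evaluated on the unperturbed inspiral. Near the crossing, $\varphi=\varphi_0+q\ddot\gamma(\tau-\tau_0)^2/2$. Integrating $\dot J_\gamma=-\partial H/\partial\gamma$ by stationary phase, as for other transient resonances~\cite{FH}, gives
\begin{equation}
\Delta J_\gamma=\sqrt{2\pi q/\ddot\gamma}\;\Im\big[H_{klm}\,e^{i(\varphi_0+\pi/4)}\big]\,.
\end{equation}
The jump is thus set by the proper-time amplitude $A_{klm}$.

References~\cite{CoccoE,CoccoB,Panella} expand instead in the asymptotic time $t$. Let $u^t=dt/d\tau$ have mean $\Gamma=\Upsilon_t/\Upsilon_\tau$, so that the asymptotic frequencies are $\omega_A/\Gamma$. The two expansions place the resonances at the same points. However, $\gamma$ is not linear in $t$, and its oscillating part mixes the harmonics.

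To quantify this, let $\tilde A_{klm}$ be $\Gamma$ times the Fourier coefficient in $t$ of $F_me^{-im\Psi}/u^t$, which is the prescription of Ref.~\cite{Panella}. Both $A_{klm}$ and $\tilde A_{klm}$ are proper-time averages of $F_me^{-im\Psi}$. The first has weight $e^{i\omega_{klm}\tau}$, and the second has weight $e^{i\omega_{klm}t/\Gamma}$. To first order,
\begin{equation}
\frac t\Gamma-\tau=\frac{\hat eD}{\omega_r}\sin Q_r\,,\qquad D=-\frac{\partial\ln u^t}{\partial\ln r}\bigg|_{r=r_0,\ z=0}\,.
\end{equation}
At leading order, and for $|l|\le1$, it follows that
\begin{equation}
\label{mismatch}
\tilde A_{\pm1,l,m}=A_{\pm1,l,m}\mp\frac{\hat eD\,\omega_{\pm1,l,m}}{2\omega_r}\,A_{0lm}\,.
\end{equation}
The difference is of the same order in $\hat e$ as the amplitude itself. For $\chi=0$ one has $D=2/(\sigma-2)$. At $\sigma=7.5$, this gives $A/\tilde A\simeq1.64$ for the line $(-1,0,2)$ and $A/\tilde A\simeq1.22$ for $(1,0,2)$. The numerical integrations of Ref.~\cite{Panella} do not rely on the Fourier coefficients, and are unaffected.

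\section{Dependence on the black hole spin}
\label{sec:spin}

\subsection{Tidally equivalent orbits}

The spin does not appear explicitly in Eqs.~\eqref{C} and~\eqref{Newton}. Both equations are invariant under the Newtonian scaling $\bm N\to s\bm N$, $M_*\to s^3M_*$ at fixed $\tau$. We now show that this scaling maps Kerr orbits to Kerr orbits.

Take a bound orbit and let $T_1=K-y_1^2$. For $0<s<\beta^{-1/2}$, define
\begin{equation}
\label{family}
\begin{gathered}
M_s=s^3M_*\,,\qquad K_s=s^2K\,,\qquad E_s=\sqrt{1-s^2\beta}\,,\qquad w_s=\frac{s\sqrt K\Lambda-E_sT_1}{\sqrt{T_1}}\,,\\
a_s^2=s^2\,(y_1^2+w_s^2)\,,\qquad a_sL_s=s^2w_s\big(\sqrt{T_1}+E_sw_s\big)\,.
\end{gathered}
\end{equation}
The sign of $a_s$ is fixed by $L_s\ge0$. If $a_s=0$, we set $L_s=s\sqrt K$. The condition $Y(y_1)=0$ gives $w_1^2=a_*^2-y_1^2$, so $s=1$ is the original orbit. Let $\mathcal I$ be the largest interval around $s=1$ on which $|a_s|<M_s$.

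\emph{For every $s\in\mathcal I$, the constants $(E_s,L_s,K_s)$ describe a bound orbit around the Kerr black hole $(M_s,a_s)$ with the same $\sE_{ij}(\tau)$ and $\sB_{ij}(\tau)$ as the original one. Conversely, any two bound orbits whose tidal moments agree for all $\tau$, up to a constant rotation, are related by Eq.~\eqref{family}.}

To prove the first statement, note that $\beta_s=s^2\beta$, and that
\begin{equation}
\sqrt{K_s}\,\Lambda_s=E_sK_s+a_sL_s-a_s^2E_s=s^2\big(E_sT_1+w_s\sqrt{T_1}\big)=s^3\sqrt K\Lambda\,.
\end{equation}
Thus $\Lambda_s=s^2\Lambda$. The first form of Eq.~\eqref{geoY} then gives $Y_s(sy_1)=0$. The second form gives $C=K\Lambda^2/T_1-\beta T_1$, and hence $C_s=s^4C$. Consequently $R_s(sr)=s^6R(r)$ and $Y_s(sy)=s^6Y(y)$. Since $\Sigma$ scales as $s^2$, the functions $sr(\tau)$, $sy(\tau)$ and $\Psi(\tau)$ solve Eqs.~\eqref{geo} with the new constants. Therefore $\bm N_s=s\bm N$, and Eq.~\eqref{C} is unchanged.

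We must also check that the new orbit is physical. The function $R_s$ is negative on an interval just below the periastron, and this interval scales with $s$. The horizon, where $R_s\ge0$, moves continuously and cannot cross it. The orbit thus stays outside the horizon. It also stays future directed, because $(ES-\sqrt K\Lambda)^2=R+\Delta S$ cannot vanish on it.

For the converse, observe that $\sC$ has the simple eigenvalue $-2M_*/\zeta^3$, with eigenvector $\bm N$. Since $|\arg\zeta|<\pi/4$, the tidal field determines $\zeta/M_*^{1/3}$. It then determines $\bm N/M_*^{1/3}$ up to a sign. Let $s^3$ be the ratio of the two masses. The two vectors $\bm N(\tau)$ differ by the factor $s$ and a constant orthogonal map, so $r$, $y$ and $\sqrt K=|\Im\bm N|$ scale as $s$. The energy $-\beta/2$ and the angular momentum $\Lambda>0$ of the motion~\eqref{Newton} scale as $s^2$. The condition $Y_s(sy_1)=0$ and the definition of $\Lambda_s$ now force $a_s$ and $L_s$ to take the values~\eqref{family}. This completes the proof.

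The function $w_s$ is strictly increasing, and vanishes at
\begin{equation}
s_0=\big(\beta+K\Lambda^2/T_1^2\big)^{-1/2}\,.
\end{equation}

\subsection{Equatorial case}

For $z_1=0$ we have $|a_s|=s|w_s|$, so the spin vanishes at $s=s_0$. At zero spin $R_s>0$ for $0<r\le2M_s$, and the turning points automatically lie outside the horizon. Moreover $\beta K+\Lambda^2=L^2+\beta a_*^2$ for equatorial orbits. Thus \emph{every bound equatorial Kerr orbit has exactly the tidal field of a Schwarzschild orbit}, with the same $\hat e$, with radii multiplied by $s_0$, and with mass
\begin{equation}
\label{Mschw}
M_{\rm Schw}=s_0^3M_*=M_*\bigg[\frac{(L-a_*E)^2}{L^2+a_*^2(1-E^2)}\bigg]^{3/2}\,.
\end{equation}
For circular orbits, $s_0^2=\sigma\kappa/(1+3\kappa)$. An orbit with $\sigma=7.5$ and $\chi=0.1$ is equivalent to a Schwarzschild orbit with $M_{\rm Schw}\simeq0.92M_*$ and $\sigma\simeq7.93$. For $\chi=-0.1$ the values are $1.08M_*$ and $7.12$.

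Some known coincidences at the innermost stable circular orbit are special cases. There, the tidal field in units of $M_*/r^3$~\cite{Fishbone} and the ratio $\omega_z/\omega_\Psi=\sqrt2$~\cite{vdM} do not depend on the spin. The spin-independent radial velocity of the plunge from that orbit~\cite{Mummery} reflects the same scaling of $R$.

\subsection{Off-equatorial case}

Write $\chi_\perp=|\chi|z_1$ and $\chi_\parallel=\chi\sqrt{1-z_1^2}$. Along the family~\eqref{family},
\begin{equation}
\chi_\perp\to\frac{\chi_\perp}{s^2}\,,\qquad \chi_\parallel\to\frac{w_s}{s^2M_*}\,.
\end{equation}
The tides therefore fix four combinations of the five parameters $(M_*,\chi,r_0,\hat e,z_1)$, namely $\hat e$, $r_0M_*^{-1/3}$, $KM_*^{-2/3}$ and $\chi_\perp M_*^{2/3}$. The component $\chi_\parallel$ can be traded for the mass.

If $s_0\in\mathcal I$, the family contains a polar orbit, with $L_s=0$. This always happens for retrograde motion, since then $s_0>1$ and $|a_s|/M_s$ decreases on $[1,s_0]$. On the other hand, $\chi_\perp$ cannot be scaled to zero. Lines with $l\neq0$ are absent for $\chi=0$, and so remain an unambiguous tidal signature of rotation.

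\subsection{Potential observability}

In proper time, the inner binary feels the outer orbit only through $\sE_{ij}(\tau)$ and $\sB_{ij}(\tau)$. Its whole evolution is therefore the same along the family, including radiation reaction and the nonlinear passage through each resonance.

In asymptotic time, two members of the family have different mean redshifts, $\Gamma$ and $\Gamma_s$. This difference is removed by multiplying all masses and lengths of the second system, including those of the inner binary, by $\Gamma/\Gamma_s$. For circular equatorial orbits, $e(t)$ and the accumulated number of inner cycles then coincide exactly. For other orbits they coincide up to a bounded, oscillating shift of $t$.

Reference~\cite{Panella} found a difference of $7$--$9\times10^3$ cycles between equatorial orbits with $\chi=\pm0.1$ and $\chi=0$, with all other parameters held fixed. The argument above shows that the secular part of this difference can be absorbed in the other parameters. It does not, by itself, make the spin measurable.

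The degeneracy is a property of the quadrupolar tides, and we do not claim it for the full waveform. It may be lifted by an independent value of $M_*$, by higher tidal multipoles, by the inspiral of the outer orbit, or by the Doppler and lensing modulation of the signal~\cite{Seymour}.

\section{Conclusions}
\label{sec:concl}

We have obtained the quadrupolar precession resonances of a binary on an arbitrary bound Kerr geodesic. The electric and magnetic lines are the even and odd harmonics of a single complex tidal field. Their amplitudes are given exactly by Eq.~\eqref{amplitude}, and at leading order by the generating function~\eqref{G}. On almost every orbit around a spinning hole, every allowed line is present. The 22 lines known previously are the part of this spectrum with $|k|,|l|\le1$, and the strengths of those with $k\neq0$ are corrected by Eq.~\eqref{mismatch}.

We have also found all the Kerr orbits that share a given tidal field. Quadrupolar tides alone cannot distinguish an equatorial Kerr orbit from a Schwarzschild one, whereas the polar lines measure $\chi_\perp M_*^{2/3}$. This statement concerns the tidal tensors themselves, so it applies to any small body on a bound geodesic.

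We have not solved the nonlinear passage through strong or overlapping lines, for which Eq.~\eqref{Hres} supplies the input. A second open problem is how well propagation effects separate the mass from the spin in a LISA observation.

\appendix

\section{Tidal moments}
\label{app:tidal}

Let $I_1=M_*r(r^2-3y^2)/\Sigma^3$, $I_2=M_*y(3r^2-y^2)/\Sigma^3$ and $\bm\ell=(\cos\Psi,\sin\Psi)$. Using $r^2T+y^2S=K\Sigma$, the moments of Ref.~\cite{Camilloni}, as listed in Appendix~A of Ref.~\cite{Panella}, read
\begin{equation}
\begin{aligned}
\sE_{AB}&=I_1\delta_{AB}-\frac{3ST}{K\Sigma^2}\big[(r^2-y^2)I_1-2ryI_2\big]\ell_A\ell_B\,,\\
\sB_{AB}&=-I_2\delta_{AB}+\frac{3ST}{K\Sigma^2}\big[2ryI_1+(r^2-y^2)I_2\big]\ell_A\ell_B\,,\\
\sE_{A3}&=-\frac{3\sqrt{ST}}{K\Sigma^2}\big[ry(S+T)I_1+(r^2T-y^2S)I_2\big]\ell_A\,,\\
\sB_{A3}&=-\frac{3\sqrt{ST}}{K\Sigma^2}\big[(r^2T-y^2S)I_1-ry(S+T)I_2\big]\ell_A\,,
\end{aligned}
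\end{equation}
for $A,B=1,2$. The $33$ components follow from tracelessness. We now use $\Sigma=\zeta\bar\zeta$, together with
\begin{equation}
I_1+iI_2=M_*/\zeta^3\,,\qquad r^2T-y^2S+iry(S+T)=\bar\zeta^{\,2}(K+iry)\,.
\end{equation}
These give
\begin{equation}
\sC_{AB}=\frac{M_*}{\zeta^3}\,\delta_{AB}-\frac{3M_*\varrho^2}{\zeta^5}\,\ell_A\ell_B\,,\qquad
\sC_{A3}=-\frac{3M_*\varrho}{\zeta^5}\,\frac{ry-iK}{\sqrt K}\,\ell_A\,,
\end{equation}
in agreement with Eq.~\eqref{C}. Finally, $ST+(ry-iK)^2=K\zeta^2$ shows that $\bm N\cdot\bm N=\zeta^2$. The right-hand side of Eq.~\eqref{C} is then traceless, so the $33$ components agree as well.

\section{Double expansion to all orders}
\label{app:exp}

For a circular equatorial orbit, the conditions $Y(0)=0$ and $R(r_0)=R'(r_0)=0$ give
\begin{equation}
C=\Lambda^2-\beta K\,,\qquad \Lambda=\omega_0r_0^2(1+\kappa)\,,\qquad \beta=\omega_0^2r_0^2(1-\kappa)\,.
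\end{equation}
In terms of $x=r/r_0$ and $h=iy/r_0$, the potentials become
\begin{equation}
\label{R0}
R=-\omega_0^2r_0^6\,x(x-1)^2\big[(1-\kappa)x-2\kappa\big]\,,\qquad
Y=\omega_0^2r_0^6\,h^2\big[\nu_z^2+(1-\kappa)h^2\big]\,.
\end{equation}
Hence $\Upsilon_\tau=r_0^2$ and $(\Upsilon_r,\Upsilon_z,\Upsilon_\Psi)=\omega_0r_0^2(\nu_r,\nu_z,1)$. On nearby orbits, the constants of motion and the frequencies change by $O(\hat e^2,z_1^2)$.

The equations $d^2r/d\lambda^2=R'/2$ and $d^2y/d\lambda^2=Y'/2$ describe two analytic oscillators with nonzero frequencies. Each has one degree of freedom, so its Birkhoff normal form converges~\cite{SM}. Therefore $x$ is a convergent power series in $\xi_\pm=\rho_re^{\mp iq_r}$, and $h$ is one in $\eta_\pm=\rho_ze^{\mp iq_z}$. We normalize the linear terms to $\xi_++\xi_-$ and $\eta_++\eta_-$. The turning points then give $\rho_r=-\hat e/2$ and $\rho_z=iy_1/(2r_0)$, with relative errors $O(\hat e^2,z_1^2)$. Integrating term by term shows that $\tau_r$, $\Psi_r$, $\tau_z$ and $\Psi_z$ are series of the same kind.

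Equation~\eqref{amplitude} extracts the harmonic $e^{-ikq_r-ilq_z}$ from
\begin{equation}
\label{integrand}
\Upsilon_\tau^{-1}\,\Sigma F_m\exp\big[i\omega_{klm}(\tau_r+\tau_z)-im(\Psi_r+\Psi_z)\big]\,.
\end{equation}
Write $\xi=\xi_{\sgn k}$ and $\eta=\eta_{\sgn l}$, with either choice if the index is zero. The monomials that contribute are $\xi^{|k|}\eta^{|l|}$ times powers of $\xi_+\xi_-=\rho_r^2$ and $\eta_+\eta_-=\rho_z^2$. To find the leading one, we may set the other two variables to zero and give the constants their circular equatorial values.

The series that remain, $x=1+\xi+\dots$ and $h=\eta+\dots$, are complex solutions of the geodesic equations with the potentials~\eqref{R0}. On them,
\begin{equation}
\label{dlambda}
i\,d\lambda=-\frac{\sgn k}{\Upsilon_r}\frac{d\xi}\xi=-\frac{\sgn l}{\Upsilon_z}\frac{d\eta}\eta\,.
\end{equation}
With $v=1-1/x$, the two equations read
\begin{equation}
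(\xi\,dv/d\xi)^2=v^2(1+4b_rv)\,,\qquad (\eta\,dh/d\eta)^2=h^2(1+4b_zh^2)\,.
\end{equation}
Their unique solutions with these linear terms are $v=\xi/(1-b_r\xi)^2$ and $h=\eta/(1-b_z\eta^2)$, which is Eq.~\eqref{xh}.

In the same variables, $\Sigma F_m/\Upsilon_\tau=\omega_0^2f_m$ and $\omega_{klm}=\omega_0\nu$. Subtracting the mean values from $d\tau/d\lambda$ and $d\Psi/d\lambda$ gives
\begin{equation}
\begin{aligned}
\frac{d}{d\lambda}\big(\omega_{klm}\tau_r-m\Psi_r\big)&=\omega_0r_0^2\,(x^2-1)\Big(\nu-\frac{m\kappa}{x^2+\kappa}\Big)\,,\\
\frac{d}{d\lambda}\big(\omega_{klm}\tau_z-m\Psi_z\big)&=-\omega_0r_0^2\,h^2\Big(\nu-\frac{m(1+\kappa)}{h^2+\kappa}\Big)\,.
\end{aligned}
\end{equation}
The oscillating functions have zero mean, so they vanish at $\xi=\eta=0$. Integrating with Eq.~\eqref{dlambda} turns the expression~\eqref{integrand} into $\omega_0^2\,\mathcal G(\xi,\eta)$. This proves Eq.~\eqref{leading}.

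\end{document}
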